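\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\La}{\Lambda}
\newcommand{\Cp}{C^{\mathrm{pr}}}
\newcommand{\zeq}{z_0^{\mathrm{eq}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator*{\colim}{colim}

\title{Duality for zero-cycles via acyclic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

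\begin{document}
\maketitle

\begin{abstract}
We give a new proof of Geisser's theorem that Bloch's complex of
zero-cycles is dualizing for torsion \'etale sheaves over a perfect
field. A Poincar\'e lemma and an acyclic models argument exhibit the
cycle complex modulo a prime $\ell$ as a direct summand of the \'etale
dualizing complex, which is indecomposable on a connected proper scheme.
This works also when $\ell$ is the characteristic, because affine space
has enough acyclic compactifications. The theorems of Geisser--Levine and
Bloch--Kato, and the duality theorems of Poincar\'e and Milne, are not used.
\end{abstract}

\section{Introduction}
For a scheme $X$, separated and of finite type over a perfect field $k$,
let $z_0(X,n)$ be the group of $n$-dimensional cycles on
$\Delta^n\times X$ that meet all faces properly \cite{bloch}. Placing
$z_0(-,n)$ in degree $-n$ gives a complex of \'etale sheaves $\Z^c_X$.
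Geisser \cite[Thm.~4.1, Cor.~4.7]{geisser} proved that for every morphism
$f:X\to Y$ of such schemes and every torsion sheaf $\F$ on $X$,
push-forward of cycles induces a quasi-isomorphism
\begin{equation}\label{main}
R\Hom_X(\F,\Z^c_X)\cong R\Hom_Y(Rf_!\F,\Z^c_Y).
\end{equation}
Torsion of order divisible by the characteristic $p$ is allowed. We prove
\eqref{main} in this generality. The variant over Dedekind rings in
\cite[\S 7]{geisser} is not considered here.

Geisser first identifies $\Z^c/m$ on smooth schemes with roots of unity
and logarithmic de Rham--Witt sheaves \cite{GL1,GL2,BK}. Together with
the norm residue theorem, or with Suslin's comparison of higher Chow groups
and \'etale cohomology \cite{suslin}, this gives purity. A d\'evissage
then reduces \eqref{main} to Poincar\'e duality and to Milne's duality
\cite{milne}. For the $p$-part there is a second route, through the
descriptions of the dualizing complex by Jannsen--Saito--Sato \cite{JSS},
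Zhong \cite{zhong} and Ren \cite{ren}; it also rests on \cite{GL1,BK}.

We use none of these comparison or duality theorems, and no de Rham--Witt
complex. From \'etale cohomology we need the formalism of $Rf_!$ and
$Rf^!$, proper base change with its standard consequences, and the
cohomology of curves and of affine space. The other results we quote are
listed at the beginning of Section~\ref{chains}. They are geometric, and
none of them involves \'etale cohomology.

The proof imitates the comparison of singular and sheaf cohomology in
topology. Let $k$ be algebraically closed, $\ell$ a prime, and
$a:X\to\Spec k$ proper and connected. Since generalized Jacobians with
reduced modulus are divisible, singular cochains resolve $\Z/\ell$ in the
$h$-topology. This gives a map $Ra^!\Z/\ell\to\Z^c_X/\ell$. Since simplices
are acyclic, cocycles can be integrated over them, and this gives a section
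of that map. Finally $\End(Ra^!\Z/\ell)=\Z/\ell$ by adjunction, so a
non-zero direct summand of $Ra^!\Z/\ell$ is everything. For $\ell=p$ the
simplex $\Delta^n$ is not acyclic, and we replace it by the system of its
compactifications. Projecting from a point at infinity, we show that
the acyclic ones are cofinal.

For $\ell\ne p$ the geometric ideas are those of Suslin--Voevodsky
\cite{SV} and Suslin \cite{suslin}; see also Kelly \cite[\S 5.6]{kelly}.
In particular, our Poincar\'e lemma is a form of their rigidity theorem,
and our families of cycles are a version of the relative cycles of
\cite{SV2}. The idea of treating $\ell=p$ by controlling $\Delta^n$ at
infinity is found in the work of Geisser--Schmidt \cite{GS} and
H\"ubner--Schmidt \cite{HS}. They map tame cohomology to singular
cohomology, in degree one and under resolution of singularities,
respectively. What appears to be new is the construction of acyclic
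compactifications, their use in place of \cite{GL1}, and the direct summand
argument.

All schemes are separated and of finite type over $k$, apart from evident
base changes. Sheaves and cohomology on a scheme are \'etale. For an
abelian group $A$ we put $A^c_X=\Z^c_X\otimes A$. Until
Section~\ref{final}, the field $k$ is algebraically closed of
characteristic $p\ge0$, $\ell$ is any prime, $\La=\Z/\ell$, and
$E^*=\Hom(E,\La)$. Duals of complexes carry the signs for which evaluation
is a chain map.

\section{Singular chains}\label{chains}
We use the following results.
\begin{itemize}
\item[(A)] \emph{Localization} \cite{blochloc,levine}. For $Z\subset X$
closed, the map $z_0(X,*)/z_0(Z,*)\to z_0(X-Z,*)$ is a quasi-isomorphism.
\item[(B)] \emph{Moving} \cite[Thm.~2.1]{suslin}, \cite[Thm.~18.3]{MVW}.
Let $\zeq(U,n)\subset z_0(U,n)$ consist of the cycles which are
quasi-finite over $\Delta^n$. For affine $U$, the inclusion
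$\zeq(U,*)\to z_0(U,*)$ is a quasi-isomorphism. (The references take $U$
equidimensional. The general case follows by noetherian induction, as
both complexes have short exact Mayer--Vietoris sequences for closed covers.)
\item[(C)] \emph{Injectivity} \cite[Prop.~11.1]{MVW}. A section of a
homotopy invariant presheaf with transfers over a smooth scheme vanishes
Zariski locally if it vanishes on a dense open subset.
\item[(D)] \emph{Alterations} \cite[Thm.~4.1]{dejong}. Every integral
scheme is the image of a smooth connected scheme under a proper,
generically finite map.
\item[(E)] \emph{Blow-ups} \cite[I, Cor.~5.7.10]{RG}. If $Z\to P$ has
fibers of dimension $\le r$ over a dense open $P^0\subset P$, then after a
blow-up of $P$ with center outside $P^0$, all fibers of the strict
transform of $Z$ have dimension $\le r$.
\end{itemize}
We also use the prism homotopy \cite[Lemma~2.18]{MVW}: for an abelian
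presheaf $G$ on smooth schemes, the restrictions
$G(\Delta^*\times\A^1)\to G(\Delta^*)$ at $0$ and $1$ are chain homotopic.

Let $K\supset k$ be an algebraically closed field and $V\supset k$ a
valuation ring of $K$. Then $V$ is henselian, and its residue field
$\kappa$ is algebraically closed. Define a map of free modules
$$\spe_V:\La[U(K)]\to\La[U(\kappa)]$$
by reducing the points of $U(V)$ and sending all other points to zero.
A \emph{family} of zero-cycles on $U$ with base $S$ is a collection of maps
$z:S(K)\to\La[U(K)]$, natural in $K$, such that
\begin{itemize}
\item $\spe_Vz(s)=z(\spe_Vs)$ for all $V$ and all $s\in S(V)$;
\item the pairs $(s,u)$ with $u$ occurring in $z(s)$ lie in a closed subset
$|z|\subset S\times U$ which is quasi-finite over $S$.
\end{itemize}
The family is \emph{finite} if $|z|$ can be chosen finite over $S$.
Families form a presheaf $S\mapsto F_U(S)$. It is contravariant for \'etale
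maps in $U$: send a point to the sum of its preimages, which commutes with
$\spe_V$ by Hensel's lemma.

For integral $S$, let $K_S$ be an algebraic closure of $k(S)$ and
$\eta\in S(K_S)$ the generic point. Call $w\in\La[U(K_S)]$ \emph{invariant}
if it is fixed by $\Aut(K_S/k(S))$. Let $|w|\subset S\times U$ be the
closure of the points $(\eta,u)$ with $u$ occurring in $w$.

\begin{lemma}\label{generic}
For integral $S$, the map $z\mapsto z(\eta)$ is injective on $F_U(S)$.
If $S$ is normal, its image consists of the invariant $w$ with $|w|$
quasi-finite over $S$.
\end{lemma}

\begin{proof}
Every point of $S$ is the center of a valuation ring of $K_S$, which gives
injectivity. The conditions on $w$ are clearly necessary. Suppose that
$w=\sum a_i[u_i]$ satisfies them. Let $S'$ be the normalization of $S$ in a
finite normal extension $L$ of $k(S)$ over which all $u_i$ are defined.
The closure of $u_i$ in $S'\times U$ is quasi-finite and birational over
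$S'$. By Zariski's main theorem it is the graph of a morphism
$u_i:S_i'\to U$ on an open subset of $S'$. Put $z_i(s)=[u_i(s)]$ for $s$ in
$S'_i$, and $z_i(s)=0$ otherwise. This is a family because the graph is
closed. By injectivity, $\sum a_iz_i$ is invariant under $\Aut(L/k(S))$.
As $S$ is normal, this group acts transitively on the fibers of each map
$S'(K)\to S(K)$. So $\sum a_iz_i$ descends to $S$, and the result is a
family because $S'(V)\to S(V)$ is surjective.
\end{proof}

Let $S$ be smooth and connected, and $Z$ a cycle of dimension $\dim S$ on
$S\times U$. Write $\gamma(Z)\in\La[U(K_S)]$ for its fiber over $\eta$,
counted with multiplicities. If a smooth prime divisor $H\subset S$ meets
$Z$ properly, and $V\subset K_S$ dominates the local ring of $H$, then
\begin{equation}\label{face}
\gamma(Z\cdot H)=\spe_V\gamma(Z).
\end{equation}
Indeed, an integral $Z$ is flat and quasi-finite over that discrete
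valuation ring. Hence $Z_V$ is the disjoint union of a scheme with empty
closed fiber and of finite free local $V$-schemes, whose rank can be read
off from either fiber.

Put $K_n=K_{\Delta^n}$. Let $C_n(U)$ consist of the invariant
$w\in\La[U(K_n)]$ such that
$$\begin{cases}
|w|\text{ is quasi-finite over }\Delta^n&\text{if }\ell\ne p,\\
|w|\text{ meets all faces properly}&\text{if }\ell=p.
\end{cases}$$
The differential is the alternating sum of the specializations to the
generic points of the codimension one faces. By invariance it does not
depend on the valuation rings chosen. Lemma~\ref{generic} gives an inclusion
$F_U(\Delta^*)\subset C(U)$, which is an equality for $\ell\neq p$.

\begin{proposition}\label{compare}
a) If $\ell\ne p$, then $\gamma$ identifies $\zeq(U,*)/\ell$ with $C(U)$.

b) If $\ell=p$, then $C(U)$ is a complex and $\gamma:z_0(U,*)/p\to C(U)$ is
a quasi-isomorphism. If $U$ is affine, so is $F_U(\Delta^*)\to C(U)$.
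\end{proposition}

\begin{proof}
a) For integral $Z$, $\gamma(Z)$ is the sum of a Galois orbit times the
inseparable degree of $Z$ over $\Delta^n$, and this degree is a unit in
$\La$. The differentials agree by \eqref{face}.

b) The maps $\Fr:\Delta^n\to\Delta^n$, $t_i\mapsto t_i^p$, are finite flat
universal homeomorphisms and form a cosimplicial map. The homotopy
$(1-u)\,\mathrm{id}+u\Fr$ shows that $\Fr^*$ is homotopic to the identity
on $\zeq(U,*)$. Hence $\Fr^*$ is a quasi-isomorphism of $z_0(U,*)$: for
affine $U$ by (B), and in general by (A) and noetherian induction. It
therefore suffices to identify the colimits of $z_0(U,*)/p$ and
$\zeq(U,*)/p$ along $\Fr^*$ with $C(U)$ and $F_U(\Delta^*)$.

Let $\eta_r\in\Delta^n(K_n)$ be the point with $\Fr^r\eta_r=\eta$, and
$\gamma_r(Z)$ the fiber of $Z$ over $\eta_r$. Then
$\gamma_{r+1}\Fr^*=\gamma_r$, and $\gamma_r$ respects faces by
\eqref{face}. Let $Z$ be integral. If $Z$ is generically \'etale over
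$\Delta^n$, then $\gamma_r(Z)$ is the sum of a Galois orbit, which
determines $Z$. Otherwise $dt_1,\dots,dt_n$ are dependent in
$\Omega_{k(Z)}$. Then $k(Z)(t_1^{1/p},\dots,t_n^{1/p})$ has degree less than
$p^n$ over $k(Z)$, so $p$ divides $\Fr^*Z$. Thus the $\gamma_r$ are jointly
injective on the colimit. Any $u\in U(K_n)$ is separable over $k(\eta_r)$
for large $r$, and then the sum of its orbit is $\gamma_r(Z)$, where $Z$ is
the closure of $(\eta_r,u)$. As $\Fr^r$ maps $Z$ homeomorphically onto
$|u|$, the two images are as claimed.
\end{proof}

Let $\Cp(S)\subset C(S)$ be the subcomplex of those $w$ for which $|w|$ is
proper over $\Delta^n$. It is covariant for all morphisms, so the
\emph{singular cochains} $M(S)=\Cp(S)^*$ form a complex of presheaves.
The degree of zero-cycles gives a map $\La\to M$. Applying a family to the
points of a chain gives a map of complexes
\begin{equation}\label{pairing}
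F_U(S)\otimes\Cp(S)\to C(U),\qquad z\otimes w\mapsto z(w),
\end{equation}
compatible with morphisms in $S$ and \'etale pull-back in $U$. To see that
$z(w)$ lies in $C(U)$, note that $|w|\times_S|z|$ is quasi-finite over
$|w|$ and proper over $\Delta^n\times U$, and that its image contains
$|z(w)|$. The map respects faces because, by properness, every point of $w$
lies in $S(V)$ for the valuation rings $V$ defining them.

\section{The Poincar\'e lemma}
The $h$-topology on schemes is generated by open covers and by finite,
jointly surjective families of proper maps. As a consequence of proper base
change, $h$-cohomology and \'etale cohomology with coefficients in $\La$
agree, also for $\ell=p$ \cite[10.2, 10.7]{SV}.

\begin{proposition}\label{poincare}
The map $\La\to M$ is a quasi-isomorphism after $h$-sheafification.
Moreover, $\La\to M(\Delta^n)$ is a quasi-isomorphism.
\end{proposition}

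\begin{proof}
For smooth, connected, affine $S$, the formula
$$H(T)=\coker\bigl(i_1^*-i_0^*:\Cor(T\times\A^1,S)\to\Cor(T,S)\bigr)
\otimes\La$$
defines a homotopy invariant presheaf with transfers \cite[Cor.~2.19]{MVW}.
If $T$ is smooth and affine, two morphisms $T\to S$ with the same class in
$H(T)$ induce homotopic maps $\Cp(T)\to\Cp(S)$. Indeed, proper chains on an
affine scheme are the finite families with base $\Delta^*$. A finite
correspondence from $T\times\A^1$ to $S$ defines a finite family, whose
restrictions at $0$ and $1$ are given by \eqref{face}. Composing with this
family and applying the prism homotopy proves the assertion. Since the
identity of $\Delta^n$ is homotopic to a constant map, the second statement
follows.

For the first, it suffices to cover any $S$ by maps which, up to homotopy,
act on $\Cp$ as constant maps do. By (D) we may take $S$ smooth, connected
and affine. Choose $x\in S(k)$. We have to show that
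$\alpha=[\mathrm{id}]-[x]\in H(S)$ vanishes on an $h$-cover by smooth
affine schemes.

Over $K=K_S$, join the points $\eta$ and $x$ of $S_K$ by an irreducible
curve. We get a smooth connected affine curve $W\to S_K$ and points
$w_0,w_1$ over $\eta,x$. The group of divisors of degree zero on $W$,
modulo divisors of functions equal to $1$ at all points at infinity, is an
extension of a Jacobian by a torus. It is divisible, so
$$w_0-w_1=\ell E+\operatorname{div}g$$
for a divisor $E$ on $W$ and such a function $g$. If $g$ is not constant,
its graph is finite over $\PP^1-\{1\}\cong\A^1$ and is a homotopy between
the zeros and the poles of $g$. These data are defined over a finite
extension $L$ of $k(S)$. By (D) there is a proper surjection $S'\to S$ with
$S'$ smooth and connected and $k(S')\supset L$. Then $\alpha$ vanishes on a
dense open subset of $S'$, hence on an affine open cover by (C).
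\end{proof}

We fix an injective resolution $I$ of the $h$-sheafification of $M$, in
sheaves of $\La$-modules, and write $\sigma:M\to I$ for the resulting map.
By the proposition, $I(S)$ computes $H^*(S,\La)$.

\subsection{A model for the dualizing complex}
Let $a:X\to\Spec k$ be proper, and $J$ a bounded below complex of injective
sheaves of $\La$-modules representing $Ra^!\La$ \cite[XVIII 3.1.4]{SGA4}.
By definition, the counit $\Gamma(X,J)\to\La$ induces
$R\Hom(\F,J)\cong R\Gamma(X,\F)^*$. In particular, for $U$ \'etale over $X$
the group $H^{-i}J(U)=H^i_c(U,\La)^*$ is finite, and zero for $i>2\dim X$.

\begin{proposition}\label{model}
There is a quasi-isomorphism of complexes $J(U)\to\Hom(F_U,I)^*$, natural
in the \'etale map $j:U\to X$.
\end{proposition}

\begin{proof}
For a constructible sheaf of $\La$-modules $\F$ on $X$, put
$$G_\F(S)=\bigoplus_{x:S\to X}\Hom_S(x^*\F,\La),\qquad
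\Phi(\F)=\Hom(G_\F,I).$$
We show that $\Phi(j_!\La)=\Hom(F_U,I)$ and that $\Phi$ computes
$R\Gamma(X,-)$.

For a presheaf $G$ and integral $S$, let $G(S^+)=\colim G(S')$, over the
integral $S'$ which are proper and dominant over $S$ with
$k(S')\subset K_S$. This functor is exact, and $G$ has zero
$h$-sheafification if all $G(S^+)$ vanish. Every point of $X(K_S)$ extends
to some $S'$, and on a normal $S'$ the sheaf $\La$ is the direct image of
its generic fiber. Therefore
$$G_\F(S^+)=\bigoplus_{x\in X(K_S)}\F_x^*.$$
This has three consequences. First, each term of $\Phi$ is an exact functor.
Second, for finite $\pi:Y\to X$, evaluation gives a map
$\La[\Hom(-,Y)]\to G_{\pi_*\La}$ which is bijective on each $S^+$, so
$\Phi(\pi_*\La)=I(Y)$. Third, a map $x^*j_!\La\to\La$ is a locally constant
function $\lambda$ on $S\times_XU$, and it defines the family
$s\mapsto\sum_u\lambda(s,u)[u]$. By Lemma~\ref{generic} the resulting map
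$G_{j_!\La}\to F_U$ is bijective on each $S^+$, so
$\Phi(j_!\La)=\Hom(F_U,I)$.

Extend $\Phi$ to all sheaves by filtered colimits. Every constructible sheaf
embeds into some $\pi_*\La$ with $\pi$ finite \cite[IX 2.14]{SGA4}. So the
evaluation map $\Gamma(X,-)\to H^0\Phi$ of left exact functors, being
bijective on each $\pi_*\La$, is an isomorphism. For $i>0$, a class in
$H^i\Phi(\pi_*\La)=H^i(Y,\La)$ dies under an embedding of $\La$ into a
constructible sheaf on $Y$, which we may take to be $\rho_*\La$ with
$\rho:Y'\to Y$ finite. The embedding is a locally constant function on
$Y'$. After discarding the components where it vanishes, $\rho$ is
surjective and $\rho^*$ kills the class. Thus $H^i\Phi$ is effaceable, and
$\Phi$ computes $R\Gamma(X,-)$.

The counit is now represented by a chain map $\Phi(J)\to\La$. The pairing
$\Hom(\F,J)\otimes\Phi(\F)\to\Phi(J)\to\La$ is natural in $\F$ and induces
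the adjunction isomorphism on cohomology. Take $\F=j_!\La$.
\end{proof}

\section{Acyclic models}
A compactification of $\Delta^n$ is a proper integral scheme containing it
as a dense open subset. Compactifications form a cofiltered system. For a
presheaf $G$ on schemes we put
$$G(D^n)=\begin{cases}G(\Delta^n)&\text{if }\ell\ne p,\\
\colim_PG(P)&\text{if }\ell=p,\end{cases}$$
where $P$ runs through the compactifications of $\Delta^n$. The closure of
a face in $P$ is a compactification of that face, so we obtain a complex
$G(D^*)$.

\begin{proposition}\label{models}
a) The restriction $F_U(D^n)\to F_U(\Delta^n)$ is bijective.

b) The maps $\La\to M(D^n)\to I(D^n)$ are quasi-isomorphisms.
\end{proposition}

For $\ell\ne p$ this is Proposition~\ref{poincare} together with the
acyclicity of affine space. For the rest of the section let $\ell=p$. Call
a scheme \emph{paved} if it has a finite filtration by closed subsets, each
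stratum of which is the target of a finite universal homeomorphism from
some $\A^1\times Y$ with $Y$ affine.

\begin{lemma}\label{paved}
If $U$ is paved, then $C(U)$ and $R\Gamma_c(U,\La)$ are acyclic.
\end{lemma}

\begin{proof}
Both have localization sequences, the first by (A) and
Proposition~\ref{compare}. Both are unchanged by finite universal
homeomorphisms, the first by its definition. So let $U=\A^1\times Y$.
Artin--Schreier theory gives $R\Gamma(\PP^1,\La)=\La$, hence
$R\Gamma_c(U,\La)=0$ by proper base change.

For $u\in K$, send $(x,y)\in U(K)$ to $\sum[(x',y)]$, where $x'$ runs with
multiplicities through the solutions of $ux'^p+(1-u)x'=x$. For $u\in V$
this commutes with $\spe_V$. Indeed, if $x\in V$, the solutions in $V$
reduce to those of the reduced equation by Gauss's lemma, and if
$x\notin V$ there is no solution in $V$. We obtain a natural map
$F_U(S)\to F_U(S\times\A^1)$ which is the identity at $u=0$ and zero at
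$u=1$. Hence $F_U(\Delta^*)$ is acyclic, and so is $C(U)$.
\end{proof}

\begin{lemma}\label{tree}
Let $T\to B$ be a proper map of normal integral schemes with a section $e$,
generic fiber $\PP^1$, and all fibers of dimension at most one. Then
$T-e(B)$ is paved.
\end{lemma}

\begin{proof}
Let $b\in B$, let $Z$ be the reduced geometric fiber over $b$, and let $R$
be the strict henselization at $b$, a domain with fraction field $L$. The
scheme $T_R$ is normal and $\PP^1_L$ is dense in it. So for a prime
$q\ne p$, the composite
$$H^1(T_R,\Z/q)\hookrightarrow H^1(\PP^1_L,\Z/q)
\xrightarrow[\sim]{\ e^*\ }H^1(L,\Z/q)$$
is injective. It factors through $H^1(R,\Z/q)=0$. By proper base change,
$Z$ is a connected curve with $H^1(Z,\Z/q)=0$.

Let $\nu:\tilde Z\to Z$ be the normalization, and let $\Sigma$ consist of
$e$ and the singular points of $Z$. Form the graph with vertices
$\Sigma\sqcup\pi_0\tilde Z$ and edges $\nu^{-1}\Sigma$. The exact sequence
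$$0\to\Z/q\to(\Z/q)^{\text{vertices}}\to(\Z/q)^{\text{edges}}\to
H^1(Z,\Z/q)\to H^1(\tilde Z,\Z/q)\to0$$
shows that the graph is a tree and that each component of $\tilde Z$ is
$\PP^1$. On each component, mark the point corresponding to the edge which
leads towards $e$. Let $Z_r$ be the union of $e$ and the images of the
components at distance less than $2r$ from $e$. The components at distance
$2r-1$, with their marked points removed, form a disjoint union of affine
lines which maps finitely and bijectively onto $Z_r-Z_{r-1}$.

This construction is Galois invariant, and a smooth curve of genus zero
with a rational point is $\PP^1$. Hence over the perfect closure of $k(b)$,
and so over a finite purely inseparable extension, each union of lines has
the form $\A^1\times Y_r$ with $Y_r$ finite over $k(b)$. Spreading out,
$T-e(B)$ is paved over a dense open subset of the closure of $b$. We
conclude by noetherian induction.
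\end{proof}

\begin{lemma}\label{cofinal}
Every compactification $P$ of $\A^n$ is dominated by a normal
compactification in which the complement of a closed point is paved.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that
$P$ dominates $\PP^n$. The map $P\to\PP^n$ is an isomorphism outside
codimension two in $\PP^n$, hence near some closed point $o$ at infinity.
Blowing up $o$ and projecting from it gives a map $P_1\to\PP^{n-1}$, with
the exceptional divisor as a section. It is a $\PP^1$-bundle over the space
$\A^{n-1}$ of lines through $o$ which meet $\A^n$.

By (E) there is a compactification $B\to\PP^{n-1}$ of $\A^{n-1}$ over which
the strict transform of $P_1$ has fibers of dimension at most one. This
persists when $B$ is replaced by a compactification dominating it. So by
induction we can take $B$ normal and paved outside a point. Let $T$ be the
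normalization of the strict transform. It is a compactification of $\A^n$
dominating $P$, and the section lifts to $e:B\to T$ because $B$ is normal.
By Lemma~\ref{tree}, $T-e(B)$ is paved, so $T$ is paved outside a point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{models}]
a) Injectivity holds by Lemma~\ref{generic}. Given $z\in F_U(\Delta^n)$,
(E) provides a normal compactification $P$ such that the closure of
$|z(\eta)|$ in $P\times U$ is quasi-finite over $P$. By the same lemma, $z$
extends to $P$.

b) If $P$ is proper and paved outside a point, then $\La\to M(P)=C(P)^*$
and $\La\to I(P)$ are quasi-isomorphisms by Lemma~\ref{paved} and
localization. Such $P$ are cofinal by Lemma~\ref{cofinal}.
\end{proof}

\section{The direct summand argument}
From here on the cases $\ell=p$ and $\ell\neq p$ are treated together.

\begin{theorem}\label{summand}
Let $X$ be proper. In the derived category of presheaves on affine \'etale
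$X$-schemes, $z_0(-,*)/\ell$ is a direct summand of $J$.
\end{theorem}

\begin{proof}
For $N=M$ or $I$, let $N(D^*)$ be the direct sum total complex with
$N^q(D^n)$ in degree $q-n$. By Proposition~\ref{models}b), its cohomology
is $\La$ in degree zero, generated by $1\in N^0(D^0)$. Choose a chain map
$\int:I(D^*)\to\La$ with $\int1=1$.

The generic point of $\Delta^n$ is a chain $\iota_n\in\Cp_n(\Delta^n)$,
whose faces are the images of $\iota_{n-1}$. So evaluating $M^n(D^n)$ at
$\iota_n$ defines a chain map $\epsilon:M(D^*)\to\La$ with $\epsilon(1)=1$.
The maps $\epsilon$ and $\int\circ\,\sigma$ agree on cohomology. As $\La$
is a field, they are homotopic.

The pairing \eqref{pairing} gives a map $C(U)^*\to\Hom(F_U,M)$. Using
Proposition~\ref{models}a), consider
$$C(U)^*\otimes F_U(\Delta^*)\longrightarrow\Hom(F_U,M)\otimes F_U(D^*)
\longrightarrow M(D^*).$$
Since $z(\iota_n)=z(\eta)$, its composite with $\epsilon$ is adjoint to the
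inclusion $F_U(\Delta^*)\to C(U)^{**}$. Its composite with
$\int\circ\,\sigma$ factors through $\Hom(F_U,I)\otimes F_U(D^*)$. Hence
the inclusion is homotopic to a composite
$$F_U(\Delta^*)\longrightarrow\Hom(F_U,I)^*\longrightarrow C(U)^{**},$$
and the maps and the homotopy are natural in $U$.

The middle term is quasi-isomorphic to $J(U)$ by Proposition~\ref{model}.
For affine $U$, the map $F_U(\Delta^*)\to C(U)$ is a quasi-isomorphism, so
the composite is injective on homology. Thus the homology groups of $C(U)$
are finite, and the composite is a quasi-isomorphism. Finally,
Proposition~\ref{compare} and (B) identify $F_U(\Delta^*)$ with
$z_0(U,*)/\ell$ by quasi-isomorphisms which commute with \'etale pull-back.
\end{proof}

\begin{corollary}\label{descent}
Let $X$ be any scheme, and $A=\Z/m$ or $\Q/\Z$. Then $A^c_X$ is acyclic in
degrees less than $-2\dim X$, and
$z_0(X,*)\otimes A\to R\Gamma(X,A^c_X)$ is a quasi-isomorphism.
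\end{corollary}

\begin{proof}
The complex $J$ satisfies this bound, and $J(U)=R\Gamma(U,J)$. Both
properties pass to direct summands. Applying the theorem to a
compactification, we obtain the case of $A=\La$ and affine $X$. The
Mayer--Vietoris sequence given by (A) extends it to all $X$. Coefficient
sequences give $A=\Z/m$, and the uniform bound allows us to pass to the
colimit over $m$.
\end{proof}

\begin{corollary}\label{prime}
For proper $X$, the degree map
$R\Gamma(X,\La^c_X)\cong z_0(X,*)/\ell\to\La$ is adjoint to a
quasi-isomorphism $\La^c_X\to Ra^!\La$.
\end{corollary}

\begin{proof}
We may assume that $X$ is connected. In the derived category of sheaves of
$\La$-modules, two applications of adjunction give
$$\End(J)=H^0(X,J)^*=H^0(X,\La)^{**}=\La.$$
So $J$ is indecomposable. The degree map is not zero, hence $\La^c_X$ is a
non-zero direct summand of $J$ by the theorem, and $\La^c_X\cong J$. Since
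$\End(J)$ is a field, every non-zero map $\La^c_X\to J$ is an isomorphism.
\end{proof}

\section{The main theorem}\label{final}
Now let $k$ be perfect with algebraic closure $\bar k$, and put
$\T=\Q/\Z$. The cycle complex commutes with base change to $\bar k$. For
proper $g:X\to Y$, the map $(g_*\Z^c_X)\otimes\T\to Rg_*\T^c_X$ is a
quasi-isomorphism: over $\bar k$ it is the sheafification of the maps of
Corollary~\ref{descent} for $X\times_YV$, with $V$ \'etale over $Y$. So
push-forward of cycles defines a map $Rg_*\T^c_X\to\T^c_Y$.

An arbitrary $f:X\to Y$ factors as an open immersion $j:X\to X'$ followed
by a proper map $g$, and we obtain
$$\operatorname{tr}_f:Rf_!\T^c_X=Rg_*j_!j^*\T^c_{X'}\to Rg_*\T^c_{X'}
\to\T^c_Y.$$
Push-forward of cycles is transitive and commutes with restriction to open
subsets of the target. Dominating two factorizations by a third therefore
shows that $\operatorname{tr}_f$ is independent of the choice and
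compatible with composition. It is the trace of
\cite[Cor.~3.2]{geisser}, with coefficients in $\T$.

For torsion $\F$ we have $R\Hom_X(\F,\Q^c_X)=0$, and hence
$R\Hom_X(\F,\Z^c_X)=R\Hom_X(\F,\T^c_X)[-1]$. The same holds for $Rf_!\F$
on $Y$.

\begin{theorem}
Let $f:X\to Y$ be a morphism of separated schemes of finite type over a
perfect field $k$. For every torsion sheaf $\F$ on $X$, the map
$\operatorname{tr}_f$ induces a quasi-isomorphism
$$R\Hom_X(\F,\Z^c_X)\cong R\Hom_Y(Rf_!\F,\Z^c_Y).$$
For $Y=\Spec k$, the right hand side is $R\Hom_k(Rf_!\F,\Z)$.
\end{theorem}

\begin{proof}
The last statement holds because $\Z^c_k$ is quasi-isomorphic to $\Z$. We
have to show that
$$\beta_f(\F):R\Hom_X(\F,\T^c_X)\to R\Hom_Y(Rf_!\F,\T^c_Y)$$
is a quasi-isomorphism. If $a$ is the structure map of $Y$, then
$\beta_{af}(\F)=\beta_a(Rf_!\F)\circ\beta_f(\F)$, and $Rf_!\F$ is bounded
with torsion cohomology sheaves. So we may assume $Y=\Spec k$. Extending
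$\F$ by zero, we may assume that $X$ is proper.

Both sides turn direct sums into products and vanish in degrees less than
$-2\dim X$. Every torsion sheaf is a quotient of a direct sum of
constructible ones, so dimension shifting reduces us to constructible $\F$.
Filtering $\F$, we may assume that it is killed by a prime $\ell$. As $\F$
and $Rf_*\F$ are constructible, $\beta_f(\F)$ is obtained from the
corresponding map over $\bar k$ by applying $R\Gamma(\Gal(\bar k/k),-)$.
So let $k=\bar k$.

The terms of $\T^c_X$ are divisible, and their $\ell$-torsion forms the
complex $\La^c_X$. Hence $\beta_f(\F)$ is the map
$R\Hom_{X,\La}(\F,\La^c_X)\to R\Gamma(X,\F)^*$ induced by the degree. It is
a quasi-isomorphism by Corollary~\ref{prime}.
\end{proof}

\noindent{\it Remark.} Purity with torsion coefficients is the case of a
closed immersion. For $k=\bar k$ and $\F=\Z/m$, the theorem and
Corollary~\ref{descent} give
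$$CH_0(X,i,\Z/m)\cong\Hom(H^i_c(X,\Z/m),\Q/\Z)$$
for all $m$. Thus Suslin's comparison theorem for zero-cycles, and Geisser's
extension of it to $m$ divisible by $p$, are consequences of the argument.

\end{document}
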